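# Graph-based nearest neighbor search is sublinear without Steiner points

Claude

*Autonomous unpublished manuscript*

**Abstract.** Can standard graph search, on a graph whose vertices are only the data points, find approximate nearest neighbors in worst-case sublinear time? Daliri et al. showed that it cannot in dimension n, and left open the dimension O(log n) produced by random projection. We show that it can. For every c > 1 and every dataset of dimension O(log n) and subexponential aspect ratio, there is a graph on which ordinary beam search answers every c-approximate query with n^{1−Ω(1)} distance evaluations. For greedy search with restarts, the exponent tends to zero polynomially in 1/c. Two linear lower bounds show that an aspect-ratio assumption is necessary, and that a single greedy walk cannot answer all queries quickly.

## 1. Introduction

Let P ⊂ ℝ^d have n points and aspect ratio Δ, the ratio of its largest to its smallest pairwise distance. A point x ∈ P is a *c-ANN* of a query q ∈ ℝ^d if |q−x| ≤ c·min_{t∈P}|q−t|. Distance ties are broken by a fixed order on P. Logarithms are base 2.

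A search graph is a directed graph with vertex set exactly P. We use the three standard search procedures. Each returns the closest point it has seen.

- **Best-first search** begins with one discovered start vertex. It repeatedly *expands* the closest discovered, unexpanded vertex, thereby discovering its out-neighbors.
- **Beam search of width B** is best-first search, stopped when the next vertex to be expanded is not among the B closest discovered vertices.
- **Greedy search** moves to the closest out-neighbor for as long as this is an improvement.

### Previous work

The usual route to a guarantee is α-navigability [IX23]. Chen and Zhang [CZ26], following [KPW26, C+26], construct a nearly sparsest α-navigable graph in Õ(n²) time. This route cannot give worst-case sublinear search: for every α > 1, some sets in dimension O(log n) admit only the complete graph [A+25].

The best known results on the search problem itself are as follows.

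- Query time about 2^{O(d)} is achievable [AM93, IX23]. This is sublinear only when d is a small multiple of log n. Sharper bounds assume random data [L18, L26].
- Daliri et al. [D+26] prove that best-first search needs Ω(n) evaluations when d = n. For d = O(log n), they prove that greedy search needs Ω(n^{1/2−γ}) evaluations to succeed on all queries, for every γ > 0. They achieve Õ(dn^{1/(c−1)}) time by adding artificial *Steiner points* to the graph.
- Conroy et al. [CD+26] achieve O(d log n) evaluations with a modified greedy rule, but only for queries q ∈ P. They leave approximate search open.

Daliri et al. leave open whether sublinear search without Steiner points is possible in low dimension, in particular after a Johnson–Lindenstrauss projection. They also ask whether their low-dimensional lower bound extends to best-first search.

### Results

**Theorem 1.** For every c > 1, C ≥ 1 and 0 < β ≤ 1/10 there is η > 0 such that the following holds for large n. If d ≤ C log n and log Δ ≤ n^η, then P has a search graph with at most n^{1+β} edges, and a start vertex, such that for **every** q ∈ ℝ^d:

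(a) best-first search discovers a c-ANN within its first O(n^{1−η} log³ n) edge scans;

(b) beam search of width ⌈11n^{1−2η}⌉ returns a c-ANN after O(n^{1−η} log n) distance evaluations.

A randomized polynomial-time algorithm constructs such a graph with probability 1−o(1). For c ≤ 2 one can take η = β·((c−1)/(2C))^{O(1)}.

This is the search model of [D+26], with no Steiner points and no duplicated vertices. A random projection to dimension O(ε^{−2} log n) preserves all distances in P ∪ {q} within 1±ε with high probability. Hence, for data of any dimension with log Δ = n^{o(1)}, random projection followed by beam search finds a (1+ε)-ANN with n^{1−poly(ε)} evaluations, with high probability for each query.

**Theorem 2.** For every C ≥ 1 and 0 < ε < 1/20 there is c = O(C²ε^{−3} log²(C/ε)) such that the following holds. If d ≤ C log n and log Δ = n^{o(1)}, there is a random search graph on P with n^{1+O(ε)} edges, together with a list of start vertices. Running greedy search from all these starts takes n^{O(ε)} evaluations in total. For each q, it finds a c-ANN with probability 1−o(1).

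For fixed C, the query exponent in Theorem 2 is Õ(c^{−1/3}). It decays polynomially in c, as the exponent of locality-sensitive hashing does.

**Theorem 3.** Fix any c ≥ 1.

(a) There is a dataset with d = O(c⁴ log n) and log Δ = O(n) on which best-first search needs n/2 evaluations to find a c-ANN with probability 1/2 on each query. This holds for every distribution over graphs, starts and stopping rules.

(b) There is a dataset with d = O(log n) and Δ ≤ 2 on which any graph and start for which one greedy search answers all c-ANN queries requires n evaluations on some query.

Part (a) shows that the hypothesis on Δ in Theorem 1 cannot be removed. It rules out any bound poly(d)·n^{1−Ω(1)} that is independent of Δ. Part (b) shows that Theorem 1 needs backtracking. Unlike the lower bounds of [D+26], both parts use queries outside P.

### Idea of Theorem 1

We divide P into groups and store its points in short lists attached to *routers*, which are themselves data points. We prove that it suffices to scan, in each group, the lists of routers among the closest n^{−2η} fraction of that group.

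Best-first search does not naturally do this. An entire irrelevant group may be closer to q than the useful router, and the search would exhaust that group first. We therefore build a *clock* from a few random data points. The clock imposes a slowly falling bound on the rank of expanded vertices. It reveals each group only after this bound has fallen below almost all of the group.

## 2. Routers and lists

We may assume c ≤ 2. Put θ = (1−c^{−2})/2. Let ν be the least integer ν ≥ 2 with (C/ν) log(1+4ν/θ) ≤ 1/3. Set

$$w=\frac{\theta}{4\nu},\qquad a=\frac{\theta w}{4},\qquad \xi=\frac{c-1}{c+1}.$$

Let L be the least integer with 8(1−a⁴/8)^L ≤ ξ. Then L = (2C/(c−1))^{O(1)}. Let η = β/(A₁L) for a large absolute constant A₁, and set

$$\kappa=n^{-2\eta},\qquad \ell=\lceil n^\eta\rceil,\qquad M=(1+\log\Delta)\,\kappa^{-2}\left(\frac4{a^2\kappa}\right)^{L}.$$

Thus M = n^{O(Lη)} ≤ n^{β/2}.

### 2.1 Decomposition

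For t ∈ P, let ρ(t) be the least radius such that the closed ball of that radius about t contains more than κn points of P. The corresponding open ball contains at most κn points.

A *clump* is a subset of P whose diameter is at most ξρ(t) for each of its members t.

A *piece* is a set S ⊂ P that, after translating and scaling, satisfies:

- 1−a ≤ |x| ≤ 1 for all x ∈ S;
- for every unit vector v, at most κ|S| points x ∈ S have ⟨x,v⟩ > a.

We always work with a piece in these coordinates. The next lemma uses the dense-cap argument of Andoni and Razenshteyn [AR15].

**Lemma 4.** In polynomial time, all but κn points of P can be partitioned into clumps and pieces, each of size at least n/M.

*Proof.* We find one such set in any U ⊂ P with |U| > κn, and repeat.

For some ρ, a subset U′ ⊂ U of at least κn/(1+log Δ) points has ρ(t) ∈ [ρ,2ρ). Take a maximal subset of U′ with pairwise distances greater than 4ρ. The balls of radius ρ(t) about its members are disjoint, so it has fewer than 1/κ members. Hence some set A ⊂ U′ of size at least κ²n/(1+log Δ) lies in a ball of radius 4ρ.

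Normalize the current ball to the unit ball, and apply the first applicable rule.

1. If at least half of A has norm less than 1−a, restrict A to those points.
2. Otherwise let S consist of the points of A with norm at least 1−a. Suppose some y ∈ S has ⟨x,y⟩ ≥ a²/2 for at least a²κ|S|/2 points x ∈ S. Restrict A to these points. They satisfy |x−(a²/2)y|² ≤ 1−a⁴/4.
3. Otherwise output S.

The output of rule 3 is a piece. Indeed, suppose a set Y ⊂ S of more than κ|S| points has ⟨x,v⟩ > a for a unit vector v. The mean of Y has norm greater than a, so some y ∈ Y has average inner product greater than a² with Y. Inner products are at most 1, so an a²/2 fraction of Y has ⟨x,y⟩ ≥ a²/2. Then rule 2 would have applied.

Each restriction keeps at least an a²κ/4 fraction of A and multiplies the radius by at most 1−a⁴/8. After L restrictions the diameter is at most ξρ, and we output A as a clump. Either output has at least n/M points. ∎

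Let S₁,…,S_k be the pieces, so k ≤ M, and put S₀ = P. We call S₀,…,S_k the *groups*. Their sizes sum to at most 2n.

### 2.2 A packing lemma

**Lemma 5.** Let t₁,…,t_N be distinct points of a piece S. Suppose vectors v_j of norm at most 1 satisfy ⟨t_j,v_j⟩ ≥ θ, and ⟨t_i,v_j⟩ ≤ w for all i < j. Then N ≤ 2ν²κ|S| + √n.

*Proof.* Suppose N is larger. Call a pair (i,j) bad if ⟨t_i,v_j⟩ < −w. Since w ≥ a, there are at most Nκ|S| bad pairs. A random ν-subset of the indices contains a given pair with probability at most (ν/N)². Hence at least half of all ν-subsets contain no bad pair.

Let I ≠ I′ be two such subsets. Let j be the largest index in their symmetric difference, say j ∈ I. Cancelling common terms gives

$$\Big\langle \sum_{i\in I}t_i-\sum_{i\in I'}t_i,\ v_j\Big\rangle\ \ge\ \theta-(\nu-1)w-\nu w\ \ge\ \theta/2 .$$

These subset sums are therefore θ/2-separated points in a ball of radius ν. Comparing volumes gives ½(N/ν)^ν ≤ (1+4ν/θ)^d. By the choice of ν, we get N ≤ 2νn^{1/3} < √n, a contradiction. ∎

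### 2.3 The lists

The set Z below is reserved for the clock.

**Lemma 6.** Given any Z ⊂ P, one can construct in polynomial time:

- disjoint sets of *routers* X_b ⊂ S_b∖Z, for b = 0,…,k;
- for each x ∈ X_b, a *list* of at most ℓ points of S_b, containing no router and no point of Z;
- a set F containing Z and all routers, with |F| ≤ |Z| + O(dn/ℓ).

For every query q, at least one of the following holds:

(i) F contains a c-ANN of q;

(ii) for some b, the nearest neighbor of q is in the list of a router x ∈ X_b that is among the κ|S_b| points of S_b closest to q.

*Proof.* **Construction for clumps.** Remove Z from each clump. Split the rest into sets of size ℓ, with possibly one smaller set. Make one member of each set a router in X₀, and let the other members form its list. Then |X₀| ≤ n/ℓ + M.

**Construction for a piece S = S_b.** For t ∈ S put

$$V_t=\{v: |v|\le1,\ \langle t,v\rangle\ge\theta\}.$$

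Say that a set Y *serves* t if, for every v ∈ V_t, some x ∈ Y has ⟨x,v⟩ > w. Equivalently, the convex sets {v ∈ V_t : ⟨x,v⟩ ≤ w}, for x ∈ Y, have empty intersection. By Helly's theorem, a minimal serving set has at most d+1 members. Serving can be tested by convex quadratic programming, and a minimal serving subset can be found by deleting redundant members.

Process the points t ∈ S∖Z in any order, maintaining a set of active routers.

- If the active routers serve t, add t to the lists of at most d+1 active routers that together serve it. Permanently retire any router whose list reaches size ℓ.
- Otherwise make t a new active router with an empty list.

Let X_b consist of all routers created. At most (d+1)|S|/ℓ of them retire. Each router still active at the end is not served by the earlier such routers, so Lemma 5 bounds their number. Over all groups, the number of routers is O(dn/ℓ + ν²κn + M√n) = O(dn/ℓ).

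Let F consist of Z, all routers, the points left over by Lemma 4, and ⌊κ|S|⌋+1 arbitrary points from each piece S.

**Correctness.** Suppose (i) fails. Let t be the nearest neighbor of q and put r = |q−t|. Then t ∉ F, so t belongs to a list.

First suppose t is in a clump, and let x be its router. Since |q−x| > cr, we have (c−1)r < |x−t| ≤ ξρ(t). Every y with |q−y| ≤ |q−x| satisfies

$$|y-t|\le 2r+|x-t|<\frac{c+1}{c-1}\,\xi\rho(t)=\rho(t).$$

There are at most κn such points, so (ii) holds with b = 0.

Now suppose t is in a piece S. In its coordinates write q = Qv, with Q ≥ 0 and |v| = 1. Some y ∈ F∩S has ⟨y,v⟩ ≥ −a, and hence |q−y|² ≤ (1+a)(1+Q²). Since y is not a c-ANN,

$$(1-2a)(1+Q^2)-2Q\langle t,v\rangle\ \le\ r^2\ <\ c^{-2}(1+a)(1+Q^2).$$

As 3a ≤ θ, this gives 2Q⟨t,v⟩ ≥ θ(1+Q²). Consequently ⟨t,v⟩ ≥ θ and Q ≥ θ/2.

Thus v ∈ V_t, so t is in the list of a router x with ⟨x,v⟩ > w. Every z ∈ S with ⟨z,v⟩ ≤ a satisfies

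$$|q-z|^2-|q-x|^2>-2a+2Q(w-a)\ge-2a+\theta w/2=0.$$

At most κ|S| points of S are therefore as close to q as x, which proves (ii). ∎

## 3. Scheduling the search

For a query q, rank the points of P from 1 (closest) to n. Let O_h be the *prefix* consisting of the first h points. The ranking is determined by the face containing q in the arrangement of bisecting hyperplanes. Hence at most n^{2d} rankings occur over all queries.

### 3.1 Threshold networks

A *network* is a directed acyclic graph with designated entry and exit vertices, whose vertices are labeled by points of P. It is *open on* O ⊂ P if some entry-to-exit path has all its labels in O. Otherwise it is *closed on* O. The next lemma uses Valiant's amplification [V84].

**Lemma 7.** Let S ⊂ P and 0 < γ ≤ p ≤ 1−γ. One can sample a network with (d log n/γ)^{O(1)} vertices, labeled by independent uniform points of S, such that with probability at least 1−n^{−2} the following holds for every prefix O of every ranking. The network is open on O if |O∩S| ≥ (p+γ)|S|, and closed on O if |O∩S| ≤ (p−γ)|S|.

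*Proof.* Fix O and put y = |O∩S|/|S|. A *variable* has a fresh uniform label from S, and is true if its label lies in O. Let φ = (3−√5)/2. Define a random base formula as follows.

- If p ≤ φ, take the constant true with probability (φ−p)/(1−p), and otherwise a variable.
- If p > φ, take a variable with probability φ/p, and otherwise the constant false.

Its acceptance probability is affine in y, equals φ at y = p, and has slope at least φ.

Recursively form (f₁∨f₂)∧(f₃∨f₄) from four independent copies. This changes an acceptance probability u to G(u) = u²(2−u)², where

$$G(u)-u=u(1-u)(u-\varphi)(3-\varphi-u).$$

While u ∈ [1/8,7/8], each round multiplies u−φ by at least 7/6. Outside this interval the error decreases doubly exponentially, because G(u) ≤ 4u² and 1−G(u) ≤ 2(1−u)².

If |y−p| ≥ γ, then O(log(d log n/γ)) rounds make the error at most n^{−2d−4}. Each round multiplies the size by four. A union bound covers all prefixes.

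A successful formula is false on ∅ and true on P, so its constants can be eliminated. Convert it to a network as follows. A variable becomes one vertex, which is both entry and exit. An OR becomes a disjoint union. An AND joins every exit of its first operand to every entry of its second, keeping the entries of the first and the exits of the second. ∎

### 3.2 The graph

Put g = ⌊κn/(6M²)⌋, and let m be the largest odd integer with (m+1)g ≤ n. Then m = O(M²/κ), and

$$(2k+5)\,g\le \kappa n/M\le\kappa|S_b|\quad\text{for every } b. \tag{1}$$

Call the odd integers i ≤ m−2 *phases*. Assign groups to phases cyclically, by b(i) = (i−1)/2 mod (k+1). Sample the following objects independently.

- A uniform start vertex s ∈ P.
- **Clock networks** C₁,…,C_m. For C_i, apply Lemma 7 with S = P, p = 1−ig/n and γ = g/(3n).
- A **test network** T_i for each phase i, using S = S_{b(i)}, p = 4κ and γ = κ.
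- For each b, a set H_b of Θ(d log n/κ) uniform samples from S_b, called **hubs**.

Choose the constant in the last item large enough. Chernoff bounds and a union bound over rankings then give the following with probability 1−o(1).

> **(H)** For every q and b, the closest κ|S_b| points of S_b include a member of H_b. The closest 5κ|S_b| points of S_b include O(d log n) members of H_b.

The total number of samples is (M log n/κ)^{O(1)} = n^{O(Lη)}, which is at most n^{β/2} by the choice of A₁. Each sample is uniform on a set of size at least n/M. Hence, with probability 1−o(1), all samples are distinct, all networks satisfy Lemma 7, and (H) holds. Fix such an outcome. The rest of the argument is deterministic.

Identify network vertices with their labels, let Z be the set of all samples, and apply Lemma 6. Below, A → B means all edges from A to B other than loops. When A is a network we use its exits, and when B is a network we use its entries. The graph has these edges:

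1. s → C₁, C_i → C_{i+1} for i < m, and C_m → F.
2. For each phase i: C_i → T_i, T_i → C_{i+2}, and C_{i+1} → H_{b(i)}.
3. H_b → X_b for each b, and an edge from each router to each member of its list.

There are at most |Z|n + (d+1)n ≤ n^{1+β} edges.

Phase i acts as a conditional statement. If too much of its group is close to q, the search takes the shortcut T_i. Otherwise it goes through C_{i+1}, which reveals the group.

### 3.3 Proof of Theorem 1

Fix q. Let λ_i be the least h such that C_i is open on O_h. By Lemma 7,

$$|\lambda_i-(n-ig)|<g/2, \qquad\text{so}\qquad \lambda_1>\lambda_2>\dots>\lambda_m .$$

The vertex of rank λ_i belongs to C_i. Write N_b(h) = |S_b∩O_h|.

A network is *passed* when one of its exits is first expanded. The *main run* ends when C_m is passed, and includes that expansion. During the main run a network can be entered only through its entries. Passing it therefore requires expanding a whole entry-to-exit path.

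The networks C₁, C₃, C₅,… are passed in order. Let phase i consist of the expansions after C_i is passed, up to and including the one that passes C_{i+2}. No vertex of C_{i+1}, T_i or C_{i+2} is expanded before phase i.

We use two immediate properties of best-first search.

> **(B1)** Suppose a path leads from a discovered vertex to an unexpanded vertex v and uses only ranks at most h. Then every further expansion, up to and including that of v, has rank at most h.
>
> **(B2)** When a vertex is expanded, every discovered vertex of smaller rank has already been expanded.

For (B1), note that the first unexpanded vertex on the path is always discovered.

**Claim 8 (groups are not revealed early).** Once H_b has been discovered, every vertex subsequently expanded in the main run has a rank h with N_b(h) < 5κ|S_b|.

*Proof.* Apply (B1) to a path through C_{i+1} and C_{i+2}. All expansions in phase i have rank at most λ_{i+1}. For the same reason, all expansions in later phases have rank strictly below λ_{i+1}.

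Suppose T_i is open on O_{λ_{i+1}}. The vertex of rank λ_{i+1} is not in T_i, so a path through T_i and C_{i+2} uses only smaller ranks. By (B1), all expansions from phase i onward have rank below λ_{i+1}. Then C_{i+1} is never passed in the main run.

The hubs H_b are discovered only by passing some C_{i+1} with b(i) = b. For this i, the test T_i must therefore be closed on O_{λ_{i+1}}. Lemma 7 gives N_b(λ_{i+1}) < 5κ|S_b|, and all subsequent expansions have rank at most λ_{i+1}. ∎

**Claim 9 (groups are revealed in time).** The main run expands every router of X_b that is among the closest κ|S_b| points of S_b.

*Proof.* The first phase i assigned to b has λ_{i+1} ≥ n−(2k+3)g. By (1), it has N_b(λ_{i+1}) ≥ (1−κ)|S_b|. The last phase assigned to b has λ_{i+1} ≤ (2k+5)g, and so N_b(λ_{i+1}) ≤ κ|S_b|.

Take the first phase i assigned to b with N_b(λ_{i+1}) ≤ 3κ|S_b|. Let i′ = i−2(k+1) be the preceding phase assigned to b. Since λ_{i′+1}−λ_{i+2} < (2k+4)g, inequality (1) gives

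$$N_b(\lambda_{i+2})>2\kappa|S_b|.$$

Thus the closest κ|S_b| points of S_b all have rank below λ_{i+2}.

By Lemma 7, T_i is closed on O_{λ_{i+1}}, so it is not passed during phase i. The search must pass C_{i+1}, which discovers H_b. Afterwards, in order to pass C_{i+2}, it expands a vertex of rank at least λ_{i+2}.

Consider that moment. By (H) and (B2), a hub in H_b has been expanded, so X_b has been discovered. By (B2) again, the required routers have been expanded. ∎

The last expansion of the main run discovers all of F. By Lemma 6 and Claim 9, the main run discovers a c-ANN.

**Part (a).** We count the edges scanned in the main run.

- There are at most |Z|² edges within Z, and the last expansion scans at most |F| edges.
- By Claim 8 and (H), only O(d log n) hubs of each group are expanded. They scan O(d log n)·Σ_b|X_b| edges in total.
- By Claim 8, at most 5κΣ_b|S_b| ≤ 10κn routers are expanded. They scan at most 10κnℓ edges.

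List members have no outgoing edges. The total is O(n^{1−η} log³ n).

**Part (b).** Let B = ⌈11κn⌉. Consider a vertex about to be expanded in the main run. Every discovered point lies in Z, or in a group whose hubs have been discovered. By Claim 8, at most |Z|+10κn < B discovered points precede this vertex. Hence beam search completes the main run.

After the main run all routers have been discovered, so only the B closest routers can still be expanded. Every edge other than a list edge points into F. The total number of discovered vertices is therefore at most

$$|F|+(10\kappa n+B)\,\ell=O(n^{1-\eta}\log n).\qquad∎$$

## 4. Greedy search with restarts: proof of Theorem 2

We build random trees that each serve an n^{−O(ε)} fraction of the data, and then cover P with many such trees. This follows the pattern of the metric Ramsey constructions of Mendel and Naor [MN07]. The additional difficulty is that greedy search must get closer to q at every step.

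The parameters in this section are independent of those in Sections 2 and 3. Pad the dimension to d = ⌊C log n⌋.

We use the Kabatiansky–Levenshtein bound [KL78]: for fixed 0 < u < 1/2 and large d, a set of unit vectors in ℝ^d with pairwise inner products at most u has size at most 2^{O(u² log(1/u) d)}, with an absolute implied constant.

Lifting a ball to a hemisphere in ℝ^{d+1} does not decrease distances. So for w ≤ 1/100, a ball of radius R contains at most

$$K=n^{A_0Cw^2\log(1/w)}$$

points with pairwise distances greater than (1−7w)√2·R. Here A₀ is an absolute constant.

Choose w = Θ(ε/(C log(C/ε))) so that w ≤ 1/100, L = 1/w is an integer, and K^{3L} ≤ n^ε. Put

$$J=\lceil 3L/\varepsilon\rceil,\qquad \alpha=(1+w)^{1/J},\qquad c=\frac{\alpha+1}{\alpha-1}=O\!\left(\frac1{\varepsilon w^2}\right).$$

The numbers w, L and J are constants, while K = n^{Ω(1)}.

### 4.1 Splitting a cell

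A *cell* is a set A ⊂ P attached to a tree node p, together with a number τ, such that:

- A lies in a ball of radius (1+3w)τ/√2;
- every point of A is at distance at least τ from p.

The root is a formal node with τ = ∞. We split a cell of size N > n^{6ε} in four steps. The first three are deterministic.

**Step 1: choose a scale.** Repeatedly remove from A a set of ⌈N/K⌉ points with smallest enclosing radius. The at most K removed sets cover at least half of A.

Group their radii into classes of ratio 1+w. Some class has a union U with |U| ≥ Nn^{−o(1)}. Let R be the smallest radius in this class. Then R ≤ (1+3w)τ/√2, and U is covered by at most K balls of radius (1+w)R. All of U was available when the first set of the class was removed. Hence

$$\text{every ball of radius less than } R \text{ contains at most } N/K \text{ points of } U. \tag{2}$$

**Step 2: choose a threshold.** For 0 ≤ j ≤ J, put

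$$\rho_j=(1-5w)\sqrt2\,R\,\alpha^{-j},\qquad D_j=NK^{-3j/J}.$$

Then ρ₀ ≤ τ and ρ_J ≥ (1−7w)√2·(1+w)R.

Start with U₀ = U. We maintain that each point of U_j has at most D_j points of U_j within distance ρ_j. If at least half of U_j have more than D_{j+1} points of U_j within distance ρ_{j+1}, stop. Otherwise let U_{j+1} consist of the points that do not.

The process stops at some j < J. If it did not, U_J would contain |U_J|/D_J ≥ K³n^{−o(1)} points with pairwise distances greater than ρ_J. But the K covering balls hold at most K² such points.

Let V = U_j, so |V| ≥ Nn^{−o(1)}. Group the pairs of V at distance at most ρ_{j+1} by length. This gives a number τ′ and an undirected graph H on V such that:

- every edge has length in [τ′,(1+w)τ′], and length at most ρ_{j+1};
- the average degree D̄ satisfies D̄ ≥ D_{j+1}n^{−o(1)}.

**Step 3: choose centers.** Draw t ∈ V with probability proportional to its degree in H. Let x₁,…,x_L be independent uniform neighbors of t. Write μ(y) for the mean of the neighbors of y, and put

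$$e^2=\mathbb E|t-x_1|^2,\qquad \sigma^2=\mathbb E|x_1-\mu(t)|^2=\mathbb E|t-\mu(x_1)|^2\le e^2 .$$

The two expressions for σ² agree because (t,x₁) is a uniformly random oriented edge. Convexity and the variance identity give, respectively,

$$\mathbb E\Big|t-\frac1L\sum_i\mu(x_i)\Big|^2\le\sigma^2,\qquad \mathbb E\Big|t-\frac1L\sum_i x_i\Big|^2=e^2-\sigma^2+\frac{\sigma^2}L .$$

The right sides sum to at most (1+w)³τ′². So one of these two averages, call it o(x₁,…,x_L), satisfies E|t−o|² ≤ (1+w)³τ′²/2. It is a symmetric function of its arguments. By Markov's inequality, the event

$$|t-o(x_1,\dots,x_L)|\le(1+3w)\tau'/\sqrt2 \tag{3}$$

has probability at least 1−(1+w)³/(1+3w)² ≥ 2w.

**Step 4: sample a tree.** Put m = ⌈|V|/(2D_j)⌉ ≤ K³. Attach below p a complete m-ary tree of depth L. Label its new nodes by independent uniform points of V. There are at most Ln^ε labels.

A point t ∈ V *descends* from a node to a child x if x is an H-neighbor of t and every sibling of x is farther than ρ_j from t. At most one child qualifies.

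For a leaf with path labels x₁,…,x_L, form a new cell from the points that descend to it, satisfy (3), and are not labels. If any two labels coincide, discard the whole split and its points.

The new cells are disjoint, and they are valid cells with parameter τ′. Each has radius at most (1+3w)(1−5w)R < R. By (2), each has at most N/K points.

**Lemma 10.** The expected total size of the new cells is at least NK^{−2ε}.

*Proof.* At each level, t descends with probability at least

$$m\,\frac{\deg t}{|V|}\Big(1-\frac{(m-1)D_j}{|V|}\Big)\ge\frac{\deg t}{4D_j}.$$

Given that t reaches a leaf, its path labels are independent uniform neighbors of t. Let f(t) be the probability of (3) given t. Step 3 says that Σ_t deg(t)f(t) ≥ 2wD̄|V|. Vertices of degree less than wD̄ contribute at most wD̄|V| to this sum. Therefore

$$\sum_t\Big(\frac{\deg t}{4D_j}\Big)^Lf(t)\ \ge\ |V|\Big(\frac{w\bar D}{4D_j}\Big)^L\ \ge\ NK^{-3L/J}n^{-o(1)}\ \ge\ NK^{-\varepsilon}n^{-o(1)} .$$

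Removing labels loses at most Ln^ε points. A collision has probability at most (Ln^ε)²/|V|, so collisions lose O(n^{2ε}) points in expectation. Both losses are negligible because N > n^{6ε}. ∎

### 4.2 One tree

Start with any A ⊂ P at the root and split recursively. A cell with at most n^{6ε} points is *stored*, meaning that its points become out-neighbors of its node.

There are at most s = log_K n = O(1) splits along any path, and all labels in the tree are distinct. By Lemma 10, the expected number of stored points is at least |A|K^{−2εs} = |A|n^{−2ε}.

Fix a query q, with nearest neighbor t at distance r. Call the tree *successful* if t is stored and, within each split on its path, the labels x₁,…,x_L are successively closer to q.

**Lemma 11.** Pr[successful] ≥ (L!)^{−s}·Pr[t is stored]. In a successful tree, greedy search from some child of the root evaluates a c-ANN.

*Proof.* Consider one split, and condition on t reaching a leaf. The L blocks of m sibling labels along its path are independent and identically distributed. They are also independent of the remaining labels.

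Permuting these blocks does not change the leaf's cell or whether a collision occurs. This holds because the descent rule is the same at every level and o is symmetric. Later splits depend only on that cell and τ′. Hence, given that t is stored, the order of the path labels is uniform in each split, independently across splits. This proves the first statement.

For the second statement, let x be a path label that is not a c-ANN. Then |t−x| > (c−1)r = 2r/(α−1). Let y be a sibling of x, or the parent of x when x begins a split other than the first. By construction, |t−y| ≥ α|t−x|. Hence

$$|q-y|\ge\alpha|t-x|-r>|t-x|+r\ge|q-x| .$$

Within a split, x is closer than its parent by the definition of success. Greedy search from the first path label therefore follows the path until it evaluates either a c-ANN label or t itself. ∎

### 4.3 Covering P

At least an n^{−2ε}/2 fraction of the points of A are each stored with probability at least n^{−2ε}/2. Sample ⌈n^{2ε} log n⌉ independent trees for A, remove these points from A, and repeat.

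Starting from A = P, this ends after O(n^{2ε} log n) rounds. The removed sets do not depend on the sampled trees, so all O(n^{4ε} log² n) trees are independent. By Lemma 11, some tree is successful for q with probability 1−o(1).

Form a graph on P by taking the union of the trees without their formal roots, and make two deletions:

- delete all outgoing edges of any point that is a label in more than one tree;
- delete from every stored list all points that are labels in any tree.

The start vertices are the children of the roots. Every directed path now has length O(1), and every out-degree is at most n^{6ε}. There are n^{O(ε)} starts and n^{1+O(ε)} edges. This gives the claimed costs.

It remains to show that a successful path survives the deletions. A fixed point lies in at most s split cells of a given tree, and each of these has |V| ≥ n^{6ε−o(1)}. It is therefore a label in that tree with probability at most n^{−5ε+o(1)}. In particular, t is a label somewhere with probability o(1).

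For each tree 𝒯, consider the first successful tree other than 𝒯, if one exists. Its O(1) path labels are independent of 𝒯, so 𝒯 uses one of them with probability at most n^{−5ε+o(1)}. Summing over 𝒯 shows that, with probability 1−o(1), the path of the first successful tree is intact. ∎

## 5. Lower bounds: proof of Theorem 3

**(a)** As in [D+26], we make the order of all wrong answers independent of the query. Geometrically decreasing scales were used for a related purpose in ℓ₁ by [CD+26].

Put b = 1/(2c). In dimension O(c⁴ log n), choose unit vectors u₁,…,u_n with |⟨u_i,u_j⟩| ≤ b²/2 for i ≠ j. Normalized random sign vectors have this property with positive probability. Let e be a unit vector in one additional dimension, and set

$$x_i=4^{-i}(u_i+be),\qquad q_j=4^{-j}(u_j-be).$$

The dataset {x_i} has log Δ = O(n). We have |q_j−x_j| = 4^{−j}/c. For i ≠ j,

$$|q_j-x_i|^2=(1+b^2)(16^{-j}+16^{-i})+2\cdot4^{-i-j}\big(b^2-\langle u_i,u_j\rangle\big).$$

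The last factor lies in [b²/2, 3b²/2]. So this expression exceeds 16^{−j} and is strictly decreasing in i. Thus x_j is the only c-ANN of q_j, and the other points always appear in the order x_n, x_{n−1},…,x₁.

Fix a graph and a start vertex. Until it discovers x_j, the search for q_j coincides with the search driven by this one fixed order. Hence at most T of the n queries are answered within T evaluations. Averaging over any randomness, some query succeeds with probability at most T/n.

**(b)** Let P consist of the origin and n−1 unit vectors with pairwise distances greater than 1, in dimension O(log n). Let s be the start vertex.

If s ≠ 0, consider q = s/(c+2). Its only c-ANN is 0, and its second closest point is s. So the edge s → 0 must be present.

Now take q = t, where t ≠ s is one of the unit vectors. Unless the edge s → t is present, greedy search moves to 0 or is already there. Only t is closer to q than 0, so the edge 0 → t must then be present.

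Every other point is therefore an out-neighbor of s or of 0. The query q = 0 evaluates all of them. ∎

## 6. Limitations and open problems

The exponent η in Theorem 1 is small, and our graphs are not those built by HNSW or DiskANN. Theorem 2 is an existence result, and it does not reach the exponent O(1/c²) of hashing.

Two questions remain open. Can a single best-first search, without restarts, achieve an exponent tending to zero as c grows? For polynomial aspect ratio, is sublinear search possible in polylogarithmic dimension without first projecting the data?
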